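# Optimal comparison of moments of iterated maxima and minima, and dilations of log-concave and stable measures

Claude

*Autonomous unpublished manuscript*

**Summary:** Suppose that the $L_q$ norms of the minima and maxima of i.i.d. nonnegative random variables are at most $C$ times their $L_p$ norms. We show that the best constant for iterated maxima and minima is of the exact order $C^{1+p/q}$. For norms of symmetric log-concave vectors we find the best constant itself, by proving the sharp dilation inequality $1-\mu(tB)\le(1-\mu(B))^t$, $t\ge1$. For symmetric stable vectors we determine the best moment and small ball constants up to absolute factors.

## Section 1. Introduction.

This paper concerns the best constants in the theorems of Hitczenko, Kwapień, Li, Schechtman, Schlumprecht and Zinn (1998). We cite that work as HKLSSZ and use the numbering of its 1996 preprint. Let $m_n(X)$ and $M_n(X)$ be the minimum and the maximum of $n$ independent copies of $X\ge0$. For $0<p<q<\infty$ and $C\ge1$, write $X\in\min\max\mathcal H_{p,q}(C)$ if $\|X\|_q<\infty$ and, for all $n$,
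$$\|m_n(X)\|_q\le C\|m_n(X)\|_p,\qquad \|M_n(X)\|_q\le C\|M_n(X)\|_p .$$
The main theorem of HKLSSZ (Theorem 5.5) then provides one constant $D$ such that
$$\|W\|_q\le D\|W\|_p\quad\text{for all iterates } W=M_{n_1}m_{k_1}\cdots M_{n_l}m_{k_l}(X).\tag{1.1}$$
We take up three questions raised by this theorem and its applications.

The first question is the size of $D$, which HKLSSZ do not estimate. One might hope that $D$ is proportional to $C$. This is false. We prove that the best constant valid for the whole class satisfies
$$2^{-5/p}\,C^{1+p/q}\le D\le 2^{(4+q/(q-p))/p}\,C^{1+p/q}.\tag{1.2}$$
The upper bound holds for every expression built from maxima and minima, even with repeated variables, and so it covers order statistics. The lower bound already occurs for $M_Nm_2$.

The second question is the best constant for norms of random vectors. Two Gaussian conjectures discussed in HKLSSZ are now theorems: the correlation inequality, by Royen (2014), and the S-inequality, by Latała and Oleszkiewicz (1999). Combined with classical facts from reliability theory, the latter yields the best constant for minima of Gaussian norms, the subject of Conjecture 7.3 of HKLSSZ. We show that the same constant works for all symmetric log-concave vectors.

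For a log-concave probability measure $\mu$ and a symmetric convex set $B$, Lovász and Simonovits (1993) sharpened a lemma of Borell (1974) to
$$1-\mu(tB)\le(1-\mu(B))^{(t+1)/2},\qquad t\ge1 .$$
Small ball counterparts are due to Latała (1999) and Guédon (1999). We prove that for symmetric $\mu$
$$1-\mu(tB)\le(1-\mu(B))^{t},\qquad t\ge1,\tag{1.3}$$
with equality for the two-sided exponential law. To our knowledge, (1.3) was available only in special cases, such as dimension one and Gaussian measures (see Tsuji (2023)), and unconditional sets under the product exponential measure (Nayar and Tkocz (2013)). It gives (1.1) with the optimal constant $\Gamma(1+q)^{1/q}/\Gamma(1+p)^{1/p}$ in the whole range $-1<p<q$. The vectors need not be identically distributed, and the iterate may be any monotone homogeneous function of their norms.

The third question concerns a symmetric $\alpha$-stable measure $\nu$. Theorem 6.4 of HKLSSZ bounds $\nu(tB)/\nu(B)$ by a multiple of $t^{\alpha/2}$ when $t\le1$ and $\nu(B)\le b<1$. Ryznar and Żak (1998) proved the conjectured linear bound
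$$\nu(tB)\le R(\alpha,b)\,t\,\nu(B),\tag{1.4}$$
and showed that the constant has to depend on $\alpha$. We prove a dilation inequality for $\nu$ that is valid at all scales. It determines the best $R(\alpha,b)$ within a factor $2.2$, and the best constant in (1.1) for stable norms within a factor $2.6$, uniformly in all parameters. We do not find these two constants exactly. The natural exact statement, an S-inequality for stable measures, is shown to be false for $1/2<\alpha<2$.

Section 2 collects lemmas on the star order. Section 3 proves (1.2) and is independent of those lemmas. Log-concave vectors are treated in Section 4 and stable vectors in Section 5. Section 6 contains the counterexample and two problems.

## Section 2. Notation and Basic Lemmas.

We put $\|W\|_r=(EW^r)^{1/r}$ for $r\ne0$ and $\|W\|_0=\exp E\log W$. Throughout, $g,\xi,\eta$ are independent, $g$ is standard normal, $\xi$ is standard exponential, and $\eta$ has the law of $\xi^{-1/\alpha}$. Thus
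$$\|\xi\|_r=\Gamma(1+r)^{1/r}\quad(r>-1),\qquad \|\eta\|_r=\Gamma(1-r/\alpha)^{1/r}\quad(r<\alpha).$$
Banach spaces are real and separable. A nonempty closed symmetric convex set is therefore of the form $\bigcap_{j\ge1}\{|f_j|\le1\}$, with continuous linear functionals $f_j$.

Call a nonnegative function $h$ on $[0,\infty)^n$, or on $(0,\infty)^n$, *admissible* if it is nondecreasing in each variable and $h(\lambda x)\ge\lambda h(x)$ for $0<\lambda\le1$. Maxima, minima, sums and their compositions are admissible. On $(0,\infty)^n$ an admissible function is either zero, or positive and continuous.

**Definition 2.1.** Let $W\ge0$, and let $Z>0$ have a continuous, strictly increasing distribution function on $(0,\infty)$. The *quantile map* from $Z$ to $W$ is
$$T(z)=\min\{a\ge0: P(W\le a)\ge P(Z\le z)\},\qquad z>0.$$
We write $W\preceq Z$ if $T$ is admissible.

This is the star order of reliability theory; see Barlow and Proschan (1975). It holds if and only if $W$ is distributed as some admissible function of $Z$. It is also equivalent to
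$$P(W\le a)\ge P(Z\le z)\ \Longrightarrow\ P(W\le ta)\ge P(Z\le tz)\qquad(a\ge0,\ z>0,\ t\ge1).\tag{2.1}$$
In particular, $W\preceq\xi$ means that $P(W>ta)\le P(W>a)^t$ for all $a>0$ and $t\ge1$. The relation is preserved under limits in distribution of $W$, because quantile maps converge at the continuity points of the limit.

The next two lemmas are classical. For the first see Barlow and Proschan (1975). The second goes back to Birnbaum, Esary and Marshall (1966) and Block and Savits (1976). We include the short proofs.

**Lemma 2.2.** *Let $W\preceq Z$, and let $p<q$ be real numbers with $0<\|Z\|_p\le\|Z\|_q<\infty$. Then $\|W\|_q\le(\|Z\|_q/\|Z\|_p)\|W\|_p$.*

**Proof.** We may assume that $W=T(Z)\neq0$ and, after scaling, that $\|W\|_p=\|Z\|_p$. Then $T(z_0)=z_0$ for some $z_0$. By admissibility, $T(z)$ always lies between $z$ and $z_0$. The function $\chi(x)=x^q/q-z_0^{q-p}x^p/p$, with $x^0/0$ read as $\log x$, decreases up to $z_0$ and increases afterwards. Hence $E\chi(W)\le E\chi(Z)$, which gives $\|W\|_q\le\|Z\|_q$. ∎

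**Lemma 2.3.** *If $W_1,\dots,W_n$ are independent, $W_i\preceq\xi$, and $h$ is admissible, then $h(W_1,\dots,W_n)\preceq\xi$.*

**Proof.** Let $0<\lambda<1$. For nondecreasing $f\ge0$, Minkowski's inequality gives
$$\|f(\lambda W_i)\|_{1/\lambda}\le\int_0^\infty P(f(\lambda W_i)>s)^\lambda\,ds\le\int_0^\infty P(f(W_i)>s)\,ds=Ef(W_i).$$
By induction and Minkowski's inequality (Lemma 2.3 of HKLSSZ), the same bound holds for coordinatewise nondecreasing functions of $\mathbf W=(W_1,\dots,W_n)$. The indicator of $\{h>\lambda a\}$ yields $P(h(\mathbf W)>a)^\lambda\le P(h(\mathbf W)>\lambda a)$. ∎

The last lemma is a planar isoperimetric inequality. Its special case $\Psi(y,z)=yT(z)$ is due to Lewis and Thompson (1981).

**Lemma 2.4.** *Let $Y,Z$ be independent, and suppose that $\log Y$ and $\log Z$ have positive log-concave densities $f_1,f_2$ on $\mathbb R$. If $\Psi:(0,\infty)^2\to(0,\infty)$ is admissible in each variable separately, then $\Psi(Y,Z)\preceq YZ$.*

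**Proof.** Let $\mu$ have density $f_1(u)f_2(v)$ on $\mathbb R^2$. The function $\psi(u,v)=\log\Psi(e^u,e^v)$ satisfies
$$\psi(z)\le\psi(w)+(z_1-w_1)_++(z_2-w_2)_+ .\tag{2.2}$$
Fix $\delta>0$ and put
$$A=\{\psi\le a\},\quad A'=\{\psi\le a+\delta\},\quad H=\{u+v\le c\},\quad H'=\{u+v\le c+\delta\}.$$
By (2.1), it suffices to show that $\mu(A)=\mu(H)$ implies $\mu(H'\setminus A')\le\mu(A'\setminus H')$.

Since $A$ is closed, $\partial H\setminus A$ is a countable disjoint union of open segments
$$I_j=\partial H\cap\{u>a_j,\ v>b_j\},\qquad a_j,b_j\ge-\infty .$$
The sets $\Delta_j=H\cap\{u>a_j,\ v>b_j\}$ are also disjoint. The functions $\ell_i(x)=f_i(x+\delta)/f_i(x)$ are nonincreasing. Put $k_j=\ell_1(a_j)\wedge\ell_2(b_j)$, taking limits at $-\infty$, and use the convention $\infty\cdot0=0$. Let $e_1,e_2$ be the coordinate vectors.

Let $z\in H'\setminus A'$. By (2.2), the points $z-\delta e_1$ and $z-\delta e_2$ lie outside $A$. So does the whole nonempty segment $\partial H\cap\{u\ge z_1-\delta,\ v\ge z_2-\delta\}$. This segment is contained in one $I_j$, and then both points belong to $\Delta_j\setminus A$. Let $G_j$ be the set of those $z$ which give the index $j$. Translating $G_j$ in either direction, we get
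$$\mu(G_j)\le k_j\,\mu(\Delta_j\setminus A).\tag{2.3}$$

Now fix $j$ with $G_j\ne\emptyset$, so that $a_j+b_j+2\delta<c+\delta$. A point outside $H$ with $u>a_j$ and $v>b_j$ dominates a point of $I_j$ coordinatewise, and hence is not in $A$. Thus $A\setminus H=D_1\cup D_2$, where $u\le a_j$ on $D_1$ and $v\le b_j$ on $D_2$. The sets $D_1+\delta e_1$ and $D_2+\delta e_2$ lie in $A'\setminus H'$. They are disjoint, since a common point would satisfy $u+v\le a_j+b_j+2\delta<c+\delta$. Therefore
$$\mu(A'\setminus H')\ge k_j\,\mu(A\setminus H).\tag{2.4}$$

If $k$ is the supremum of the $k_j$ with $G_j\neq\emptyset$, then (2.3) and (2.4) give
$$\mu(H'\setminus A')\le k\,\mu(H\setminus A)=k\,\mu(A\setminus H)\le\mu(A'\setminus H').\qquad∎$$

## Section 3. Hypercontractivity of iterated maxima and minima.

A *lattice polynomial* is a function built from the variables $x_1,\dots,x_n$ by $\wedge$ and $\vee$, with repetitions allowed. Let $h$ be one, and let $W=h(X_1,\dots,X_n)$, where the $X_i$ are independent copies of $X$. Write $S(t)=P(X>t)$. Then $P(W>t)=H(S(t))$, where
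$$H(u)=\sum_{A\in\mathcal F}u^{|A|}(1-u)^{n-|A|}$$
and $\mathcal F=\{A\subset\{1,\dots,n\}:h(1_A)=1\}$ is an increasing family.

We compare $W$ with $W_{k,N}=m_k\wedge M_N$, where $m_k$ and $M_N$ are formed from disjoint sets of copies, and $W_{0,N}=M_N$. The corresponding polynomial is
$$H_{k,N}(u)=u^k\bigl(1-(1-u)^N\bigr),\qquad k\ge0,\ N\ge1 .$$
The following lemma rests on the extremality of lexicographic families for biased product measures, an idea taken from Ellis, Keller and Lifshitz (2019).

**Lemma 3.1.** *Let $q>1$ and $EX^q<\infty$. If $EW\le EW_{k,N}$, then $EW^q\le EW_{k,N}^q$.*

**Proof.** Adding unused variables, assume $n\ge k+N$. Let $\mathcal L$ consist of the sets which contain $\{1,\dots,k\}$ and meet $\{k+1,\dots,k+N\}$. Write $\mathcal F_j,\mathcal L_j$ for the members of size $j$, and put $d_j=|\mathcal F_j|-|\mathcal L_j|$.

The theorem of Kruskal (1963) and Katona (1968) states that, among families of $j$-sets of a given cardinality, a lexicographic initial segment has the fewest supersets of size $j+1$. Here $A$ precedes $A'$ if $\min(A\triangle A')\in A$. For $k<j<n$, the family $\mathcal L_j$ is such a segment, and its supersets of size $j+1$ form $\mathcal L_{j+1}$. In this range $d_j\ge0$ therefore implies $d_{j+1}\ge0$.

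For $j\le k$ we have $d_j\ge0$. If one of these terms is positive, then $\mathcal F$ contains a $k$-set, and $d_{k+1}\ge n-k-N\ge0$. So no negative $d_j$ follows a positive one. For a suitable $j_0$, the function $\sum_jd_jx^{j-j_0}$ is then nondecreasing on $(0,\infty)$. Taking $x=u/(1-u)$, we see that the sign of $H-H_{k,N}$ is nondecreasing on $(0,1)$.

Consequently, for some $t_0\in[0,\infty]$, the difference $\Delta(t)=P(W_{k,N}>t)-P(W>t)$ is nonpositive for $t<t_0$ and nonnegative for $t>t_0$. By assumption $\int_0^\infty\Delta\ge0$. If $t_0=\infty$, then $\Delta=0$ a.e. Otherwise $\int_0^\infty t^{q-1}\Delta\ge t_0^{q-1}\int_0^\infty\Delta\ge0$. ∎

**Theorem 3.2.** *Let $0<p<q<\infty$ and $C\ge1$.*

*(a) If $X\in\min\max\mathcal H_{p,q}(C)$, then every lattice polynomial $W$ in independent copies of $X$ satisfies*
$$\|W\|_q\le2^{(4+q/(q-p))/p}\,C^{1+p/q}\,\|W\|_p .$$

*(b) There are a positive $X\in\min\max\mathcal H_{p,q}(C)$ and an integer $N$ such that $W=M_Nm_2(X)$ satisfies $\|W\|_q\ge2^{-5/p}C^{1+p/q}\|W\|_p$.*

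**Proof.** Replacing $X,C,q$ by $X^p,C^p,q/p$, we may assume $p=1$. Put $q'=q/(q-1)$.

(a) Assume $X\neq0$. Since $m_n\le W\le M_n$, there is a least $k\ge0$ with $Em_{k+1}\le EW$. We have $W_{k,1}=m_{k+1}$. If $k\ge1$, then $EW_{k,N}\to Em_k>EW$ as $N\to\infty$. If $k=0$, then $EW_{k,N}\ge EW$ for $N\ge n$. In both cases there is an $N$ with
$$EW_{k,N}\le EW\le EW_{k,N+1}.$$
Let $\Theta=S^k\min(1,NS)$, so that $\Theta/2\le H_{k,N}(S)\le H_{k,N+1}(S)\le2\Theta$. Scale $X$ so that $\int_0^\infty\Theta\,dt=1$, and put $J=\int_0^\infty qt^{q-1}\Theta\,dt$. Then $EW\ge1/2$, and $EW^q\le2J$ by Lemma 3.1. It is thus enough to show that
$$J\le2^{1+q+qq'}C^{q+1}.\tag{3.1}$$

*Case 1. $k=0$.* Here $P(M_N>t)\le\Theta(t)\le2P(M_N>t)$. So $EM_N\le1$ and $J\le2EM_N^q\le2C^q$.

*Case 2. $k\ge1$, $N\le C$.* Here $S^{k+1}\le\Theta\le NS^{k+1}$. So $Em_{k+1}\le1$ and $J\le NEm_{k+1}^q\le C^{q+1}$.

*Case 3. $k\ge1$, $N>C$.* Put $a=Em_k$, $\delta=(2C)^{-q'}$ and $s=\inf\{t:S(t)^k<\delta\}$. By Hölder's inequality,
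$$\int_s^\infty S^k\,dt=E(m_k-s)_+\le\|m_k\|_q\,\delta^{1/q'}\le a/2 .$$
Since $S\ge\delta^{1/k}$ on $[0,s)$, it follows that
$$1\ge\int_0^s\Theta\,dt\ge\tfrac a2\min(1,N\delta^{1/k}).$$
If $N\delta^{1/k}\ge1$, then $a\le2$ and $J\le Em_k^q\le(2C)^q$. So we may assume that
$$a\le2(2C)^{q'/k}/N.\tag{3.2}$$

Split $J$ at $t_1=C^{2q'-1}$. As $\Theta$ is nonincreasing with integral one, $\Theta(t)\le1/t$. The part of $J$ below $t_1$ is therefore at most $qt_1^{q-1}=qC^{q+1}$. For $t>t_1$, the bounds $\Theta\le1/t_1$ and $\Theta\le NS^{k+1}$ give
$$\Theta\le t_1^{-1/(k+1)}N^{k/(k+1)}S^k .$$
By (3.2) and $N>C$, the part of $J$ above $t_1$ is at most
$$t_1^{-1/(k+1)}N^{k/(k+1)}(Ca)^q\le2^{q+qq'}\,t_1^{-1/(k+1)}\,C^{k/(k+1)+qq'/k}.$$
The total exponent of $C$ on the right is
$$1-\frac{2q'}{k+1}+\frac{qq'}k\le1+\frac{(q-1)q'}k\le1+q .$$
Since $q\le2^q$, this proves (3.1).

(b) For $C<2$ take $X=1$. Otherwise put $c=C/2$, $u=c^{-q'}$ and $a=c^{2q'-1}$. Let $Y_v$ equal $a$ with probability $v$, and $1$ otherwise. For $r\ge1$ we have $1\vee av^{1/r}\le\|Y_v\|_r\le1+av^{1/r}$. Hence
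$$\|Y_v\|_q/\|Y_v\|_1\le2\min\bigl(v^{-1/q'},\,1\vee av^{1/q}\bigr).$$
Since $u^{-1/q'}=au^{2/q}=c$, this ratio is at most $C$ when $v\ge u$ or $v\le u^2$. These two ranges contain all maxima and minima of copies of $X=Y_u$. Thus $X\in\min\max\mathcal H_{1,q}(C)$.

Take $N=\lfloor c\rfloor$. Then $W$ is distributed as $Y_v$ with $v=1-(1-u^2)^N$. Since $cu^2=1/a$, we have $1/(4a)\le v\le1/a$. So $\|W\|_1\le2$, while
$$\|W\|_q\ge a^{1/q'}/4=c^{1+1/q}/4\ge C^{1+1/q}/16.\qquad∎$$

## Section 4. Minmax hypercontractivity of norms of log-concave random vectors.

A probability measure on a Banach space is log-concave if each of its finite-dimensional continuous linear images has a log-concave density on an affine subspace (Borell (1974)).

We use the following results of Brenier (1991) and McCann (1995; 1997, Theorem 4.4). Let $\sigma,\rho$ be probability densities on $\mathbb R^d$. There is a convex function $\varphi$ whose gradient maps $\sigma$ to $\rho$, and this gradient is unique $\sigma$-a.e. For every such $\varphi$,
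$$\sigma(w)=\rho(\nabla\varphi(w))\det\nabla^2\varphi(w)\qquad\sigma\text{-a.e.},\tag{4.1}$$
where the Hessian is taken in the sense of Alexandrov.

Adding two gradient maps with a common source is a known device; see Alesker, Dar and Milman (1999). The point below is the choice of the source. Together with symmetry, it forces the sum to stay outside a convex set.

**Lemma 4.1.** *Let $\mu$ be a probability measure on $\mathbb R^d$ with an even log-concave density $f$. Let $V$ be smooth and even, with $c_1I\le\nabla^2V\le c_2I$ for some $c_1,c_2>0$. If $A=\{V>a\}$, then $\mu(\lambda A)\ge\mu(A)^\lambda$ for $0<\lambda<1$.*

**Proof.** Assume $\mu(A)>0$. The map $\nabla V$ is an odd diffeomorphism of $\mathbb R^d$. Its inverse is $\nabla\varphi_0$, where $\varphi_0$ is the Legendre transform of $V$. Let $\sigma$ be the image of $\mu(\,\cdot\,|A)$ under $\nabla V$. It has an even density, and $\nabla\varphi_0$ maps it back to $\mu(\,\cdot\,|A)$.

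Let $\varphi_1$ be a convex function whose gradient maps $\sigma$ to $\mu$. By uniqueness, $\nabla\varphi_1$ is odd $\sigma$-a.e. Monotonicity of the gradient at the points $w$ and $-w$ gives
$$\langle w,\nabla\varphi_1(w)\rangle\ge0\qquad\sigma\text{-a.e.}$$
Put $\varphi=\lambda\varphi_0+(1-\lambda)\varphi_1$, and write
$$x=\nabla\varphi_0(w),\qquad y=\nabla\varphi_1(w),\qquad z=\nabla\varphi(w)=\lambda x+(1-\lambda)y .$$
Since $\nabla V(x)=w$, convexity of $V$ shows that, $\sigma$-a.e.,
$$V(z/\lambda)\ge V(x)+\tfrac{1-\lambda}{\lambda}\langle w,y\rangle>a .$$
Thus the image $\rho$ of $\sigma$ under $\nabla\varphi$ is carried by $\lambda A$. It has a density, because $|\nabla\varphi(w)-\nabla\varphi(w')|\ge\lambda c_2^{-1}|w-w'|$.

Now use the log-concavity of $f$ and of the determinant, and apply (4.1) to all three maps. We get, $\sigma$-a.e.,
$$\begin{aligned}f(z)\det\nabla^2\varphi(w)&\ge\bigl(f(x)\det\nabla^2\varphi_0(w)\bigr)^\lambda\bigl(f(y)\det\nabla^2\varphi_1(w)\bigr)^{1-\lambda}\\&=\mu(A)^\lambda\sigma(w)=\mu(A)^\lambda\rho(z)\det\nabla^2\varphi(w).\end{aligned}$$
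The last determinant is positive, so $f\ge\mu(A)^\lambda\rho$ a.e. Integration over $\lambda A$ finishes the proof. ∎

**Theorem 4.2.** *Let $\mu$ be a symmetric log-concave probability measure on a Banach space, and let $B$ be closed, symmetric and convex. Then*
$$1-\mu(tB)\le(1-\mu(B))^t\quad\text{for }t\ge1,$$
*and the reverse inequality holds for $0<t\le1$. In particular, if $0<b<1$ and $\mu(B)\le b$, then*
$$\mu(tB)\le\frac1b\log\frac1{1-b}\cdot t\,\mu(B),\qquad0<t\le1 .$$
*All these bounds are optimal.*

**Proof.** First let $X$ have an even log-concave density on $\mathbb R^d$, and let $\|\cdot\|$ be a seminorm. With $G$ a standard Gaussian vector, put
$$V_\varepsilon(x)=E\|x+\varepsilon G\|+\varepsilon|x|^2 .$$
These functions satisfy the assumptions of Lemma 4.1. They dominate $\|\cdot\|$ and converge to it pointwise as $\varepsilon\to0$. Hence
$$P(V_\varepsilon(X/\lambda)>a)\ge P(\|X\|>a)^\lambda,$$
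and in the limit $P(\|X\|\ge\lambda a)\ge P(\|X\|>a)^\lambda$. Letting $a\downarrow1$ gives $P(\|X\|>\lambda)\ge P(\|X\|>1)^\lambda$.

In general write $B=\bigcap_j\{|f_j|\le1\}$. Apply the above to the maximum norm and the image of $\mu$ under $(f_1,\dots,f_d)$, on the linear span of its support. As $d\to\infty$ we obtain $1-\mu(\lambda B)\ge(1-\mu(B))^\lambda$. The case $t\ge1$ follows by applying this to $tB$ with $\lambda=1/t$.

The last bound follows from $1-(1-s)^t\le-t\log(1-s)$, since $-s^{-1}\log(1-s)$ is increasing. For the density $e^{-|x|}/2$ on $\mathbb R$, the first two bounds are equalities. The third is approached when $\mu(B)=b$ and $t\to0$. ∎

**Theorem 4.3.** *Let $X_1,\dots,X_n$ be independent symmetric log-concave vectors in Banach spaces, let $h$ be admissible, and let $W=h(\|X_1\|,\dots,\|X_n\|)$. Then $W\preceq\xi$, and for $-1<p<q<\infty$*
$$\|W\|_q\le\frac{\Gamma(1+q)^{1/q}}{\Gamma(1+p)^{1/p}}\,\|W\|_p .$$
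*The constant is optimal, even for minima of i.i.d. Gaussian norms.*

**Proof.** Theorem 4.2 says that $\|X_i\|\preceq\xi$. Now apply Lemmas 2.3 and 2.2.

The variables $W_n=\sqrt{2/\pi}\,n\,m_n(|g|)$ converge in distribution to $\xi$. They satisfy $P(W_n\le t)\le t$ and, by log-concavity of the Gaussian tail, $P(W_n>t)\le e^{-t}$. So $\|W_n\|_r\to\|\xi\|_r$ for all $r>-1$, which proves optimality. ∎

**Remark 4.4.** (i) Conjecture 7.3 of HKLSSZ is printed with $\Gamma(q),\Gamma(p)$ in place of $\Gamma(1+q),\Gamma(1+p)$. The one-dimensional example which motivates it there gives the constant above.

(ii) Symmetry cannot be weakened to mean zero in Theorem 4.2. For $X=\xi-1$ and $t>1$ we have $P(|X|>t)=e^{-1-t}>P(|X|>1)^t$.

## Section 5. Minmax hypercontractivity and small balls for stable random vectors.

In this section $0<\alpha<2$, and $\theta$ has characteristic function $e^{-|s|^\alpha}$. For standard facts on stable laws, including their representation as Gaussian mixtures, see Samorodnitsky and Taqqu (1994). In our notation, the S-inequality of Latała and Oleszkiewicz (1999) states that $\|G\|\preceq|g|$ for every centered Gaussian vector $G$.

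**Theorem 5.1.** *Let $X_1,\dots,X_n$ be independent symmetric $\alpha$-stable vectors in Banach spaces. Then*

*(a) $\|X_1\|\preceq|g|\eta$;*

*(b) $h(\|X_1\|,\dots,\|X_n\|)\preceq\xi\eta$ for every admissible $h$.*

**Proof.** We treat both parts together. In (a) let $n=1$, $h(x)=x$ and $Y=|g|$. In (b) let $Y=\xi$. Put $W=h(\|X_1\|,\dots,\|X_n\|)$.

First replace the $X_k$ by vectors of the form
$$\sum_{i\in I_k}g_i\,\xi_i^{-1/\alpha}v_i.\tag{5.1}$$
Here the $I_k$ are disjoint finite sets, the $v_i$ are fixed vectors, and the $g_i,\xi_i$ are independent copies of $g,\xi$. For a vector $s=(s_i)$ of positive numbers, let $W(s)$ be the variable obtained by fixing $\xi_i=s_i$. Then $W(s)\preceq Y$, by the S-inequality in (a) and by Theorem 4.3 in (b). So the quantile map $Q(s,\cdot)$ from $Y$ to $W(s)$ is admissible.

By the inequality of Anderson (1955), increasing the covariance of a centered Gaussian vector increases its norm stochastically. Hence $Q(s,y)$ is nonincreasing in each $s_i$. Admissibility of $h$ gives $Q(\lambda s,y)\le\lambda^{-1/\alpha}Q(s,y)$ for $0<\lambda\le1$. It follows that either $Q\equiv0$, a trivial case, or $Q$ is positive and continuous and $Q(\cdot,y)^{-\alpha}$ is admissible for each $y$.

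Let $\boldsymbol\xi=(\xi_i)$. By Lemma 2.3, $Q(\boldsymbol\xi,y)^{-\alpha}$ is distributed as $T(\xi)$ for some admissible $T$. The function $z\mapsto T(z^{-\alpha})^{-1/\alpha}$ is again admissible, so $Q(\boldsymbol\xi,y)\preceq\eta$.

Let $\Psi(y,\cdot)$ be the quantile map from $\eta$ to $Q(\boldsymbol\xi,y)$. We have just shown that $\Psi$ is admissible in its second variable. It is admissible in the first as well, because the inequalities $\lambda Q(s,y)\le Q(s,\lambda y)\le Q(s,y)$ pass to quantiles. With $Y,\eta,\boldsymbol\xi$ independent, the variables $W$, $Q(\boldsymbol\xi,Y)$ and $\Psi(Y,\eta)$ have the same law. Lemma 2.4 gives $W\preceq Y\eta$.

It remains to approximate. The variable $g\eta$ is symmetric, and $t^\alpha P(|g\eta|>t)\to E|g|^\alpha$. So $\theta$ is a limit in distribution of normalized sums of independent copies of $g\eta$. By discretizing the spectral measure, every finite-dimensional symmetric $\alpha$-stable vector is a limit in distribution of sums $\sum_j\theta_jv_j$, with $\theta_j$ independent copies of $\theta$. It is therefore a limit of vectors (5.1).

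Also, $\|X_k\|=\lim_d\max_{j\le d}|f_j(X_k)|$ for suitable functionals $f_j$. So each $\|X_k\|$ is a limit in distribution of norms of vectors (5.1). After omitting the vectors which vanish a.s., all $\|X_k\|$ are a.s. positive. Since $h$ is continuous on $(0,\infty)^n$, the relation passes to the limit. ∎

**Corollary 5.2.** *Let $W$ be the variable in Theorem 5.1(b). For $-1<p<q<\alpha$,*
$$\|W\|_q\le\frac{\bigl(\Gamma(1+q)\Gamma(1-q/\alpha)\bigr)^{1/q}}{\bigl(\Gamma(1+p)\Gamma(1-p/\alpha)\bigr)^{1/p}}\,\|W\|_p .$$
*For $p>0$ this constant is less than $2.6$ times the best one, even if only maxima are allowed.*

**Proof.** The inequality follows from Lemma 2.2. The variables $n^{-1/\alpha}M_n(|\theta|)$ converge in distribution to a multiple of $\eta$, and their tails are uniformly $O(t^{-\alpha})$. So the best constant is at least $\|\eta\|_q/\|\eta\|_p$. Finally, $\|\xi\|_q/\|\xi\|_p\le\|\xi\|_2/\|\xi\|_0=\sqrt2\,e^{\gamma}<2.6$, where $\gamma$ is Euler's constant. ∎

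Let $R(\alpha,b)$ be the least constant for which (1.4) holds for all symmetric $\alpha$-stable $\nu$, all closed symmetric convex $B$ with $\nu(B)\le b$, and all $0<t\le1$. Put
$$F_\alpha(z)=P(|g|\eta\le z)=Ee^{-(|g|/z)^\alpha},\qquad R^*(\alpha,b)=\sqrt{\frac2\pi}\;\Gamma\Bigl(1+\frac1\alpha\Bigr)\frac{F_\alpha^{-1}(b)}b .$$

**Theorem 5.3.** *Let $\nu$ be a symmetric $\alpha$-stable measure on a Banach space. Let $B$ be closed, symmetric and convex, with $\nu(B)=F_\alpha(z)$ for some $z>0$. Then*
$$\nu(tB)\ge F_\alpha(tz)\quad(t\ge1),\qquad\nu(tB)\le F_\alpha(tz)\quad(0<t\le1).$$
*Moreover, for all $0<\alpha<2$ and $0<b<1$,*
$$R^*(\alpha,b)/2.2\le R(\alpha,b)\le R^*(\alpha,b),$$
*and both $R(\alpha,b)$ and $R^*(\alpha,b)$ tend to $1$ as $b\to0$.*

**Proof.** Write $B=\bigcap_j\{|f_j|\le1\}$, and let $X$ have law $\nu$. Apply Theorem 5.1(a) and (2.1) to $\max_{j\le d}|f_j(X)|$, and let $d\to\infty$. This gives the first inequality. The second follows by applying the first to $tB$.

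The function $F_\alpha(z)=P(|g|\le z\xi^{1/\alpha})$ is concave, and $F_\alpha'(0)=\sqrt{2/\pi}\,\Gamma(1+1/\alpha)$. Hence, for $t\le1$,
$$\frac{\nu(tB)}{t\,\nu(B)}\le\frac{F_\alpha'(0)\,z}{F_\alpha(z)} .$$
The right side increases with $z$ and tends to $1$ as $z\to0$. Since trivially $R\ge1$, only the lower bound for $R$ remains.

*Case 1. $\alpha\le1$.* We may write $\theta=\sqrt{2A}\,g$, with $A$ independent of $g$ and $Ee^{-sA}=e^{-s^{\alpha/2}}$. The variable $A$ is the sum of the points of a Poisson process whose mean number of points above $s$ is $s^{-\alpha/2}/\Gamma(1-\alpha/2)$. The largest point has the law of $\Gamma(1-\alpha/2)^{-2/\alpha}\eta^2$. By log-convexity, $\Gamma(1-\alpha/2)\le\pi^{\alpha/2}$. So $|\theta|$ stochastically dominates $\sqrt{2/\pi}\,|g|\eta$.

If $P(|\theta|\le x)=b$, it follows that $x\ge\sqrt{2/\pi}\,F_\alpha^{-1}(b)$. The density of $\theta$ at zero is $\Gamma(1+1/\alpha)/\pi$. Taking $B=[-x,x]$ and $t\to0$, we get
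$$R\ge\frac{2x\,\Gamma(1+1/\alpha)}{\pi b}\ge\frac2\pi R^* .$$

*Case 2. $\alpha>1$.* Put $L=\log(1/b)$. Jensen's inequality gives $F_\alpha(z)\ge\exp(-z^{-\alpha})$. As $\Gamma(1+1/\alpha)\le1$, we have
$$R^*(\alpha,b)\le\sqrt{2/\pi}\;L^{-1/\alpha}/b .$$
Let $\nu_n$ be the joint law of $n$ independent copies of $\theta$, and let $B_n$ be the centered cube of measure $b$. Then $\nu_n(tB_n)\to\exp(-Lt^{-\alpha})$. If $b\ge1/e$, the choice $t=L^{1/\alpha}$ gives $R\ge L^{-1/\alpha}/(eb)$. Thus $R^*\le e\sqrt{2/\pi}\,R<2.2R$. If $b<1/e$, then $R^*(\alpha,b)\le R^*(\alpha,1/e)<2.2$, while $R\ge1$. ∎

## Section 6. Final remarks and open problems.

The proof of Theorem 5.1(a) applies to all vectors of the form (5.1), and for them the result is exact. In other words, the product measure with marginals distributed as $g\eta$ satisfies the S-inequality for all symmetric convex sets, with coordinate slabs extremal. Compare Nayar and Tkocz (2014), who treat other product measures and unconditional sets.

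For stable vectors one would like to replace $|g|\eta$ by $|\theta|$, which would make slabs extremal. This is not possible in general.

**Proposition 6.1.** *For $1/2<\alpha<2$ the relation $M_2(|\theta|)\preceq|\theta|$ fails. Thus the S-inequality fails for a square under a symmetric $\alpha$-stable measure on $\mathbb R^2$.*

**Proof.** As $x\to\infty$ (see Zolotarev (1986), Chapter 2),
$$P(|\theta|>x)=ax^{-\alpha}+dx^{-2\alpha}+o(x^{-2\alpha}),$$
where $a=\frac2\pi\Gamma(\alpha)\sin\frac{\pi\alpha}2$ and $d=-\frac1\pi\Gamma(2\alpha)\sin\pi\alpha$. The quantile map $T$ from $|\theta|$ to $M_2(|\theta|)$ therefore satisfies
$$\Bigl(\frac x{T(x)}\Bigr)^\alpha=\frac12+\frac{2d+a^2}{8a}\,x^{-\alpha}+o(x^{-\alpha}).$$
If $T$ were admissible, the left side would be nondecreasing, and so $2d+a^2\le0$. This is false for $\alpha\ge1$, where $d\ge0$. For $\alpha<1$ it means that $\kappa(\alpha)\ge1$, where
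$$\kappa(\alpha)=-\frac{2d}{a^2}=\frac{\Gamma(1+2\alpha)}{\Gamma(1+\alpha)^2}\cdot\frac{\pi\alpha}2\cot\frac{\pi\alpha}2 .$$
By the product formula for $\Gamma$,
$$\frac{\log\kappa(\alpha)}{\alpha^2}=\sum_{k\ge1}\frac1{\alpha^2}\log\Bigl(1+\frac{\alpha^2}{k(k+2\alpha)}\Bigr)-\frac1{\alpha^2}\log\frac{\tan(\pi\alpha/2)}{\pi\alpha/2}.$$
This is strictly decreasing on $(0,1)$, because $s^{-1}\log(1+s)$ decreases and $\log(\tan s/s)$ is a power series in $s^2$ with nonnegative coefficients and no constant term. Since $\kappa(1/2)=1$, we have $\kappa(\alpha)<1$ for $1/2<\alpha<1$. ∎

We have not been able to settle the following questions.

**Problem 6.2.** *Does $\|X\|\preceq|\theta|$ hold for every symmetric $\alpha$-stable vector when $\alpha\le1/2$?*

A positive answer would give $R(\alpha,b)$ exactly in that range.

**Problem 6.3.** *What is the best exponent of $C$ in Theorem 3.2 for independent variables from $\min\max\mathcal H_{p,q}(C)$ which are not identically distributed?*
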